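\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\sph}{\mathbf{S}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\BPn}[1]{\mathrm{BP}\langle #1\rangle}
\newcommand{\iw}[1]{\llbracket #1\rrbracket}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\bpi}{\overline{\pi}}
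\newcommand{\tE}{\widetilde{E}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tL}{\widetilde{\Lambda}}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\grade}{grade}

\begin{document}
\title{Independent families of fp-spectra at height two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p\geq5$, we construct a continuum of fp-spectra of type two, none of which can be finitely built from $\BPn2$ and the others. Thus the Hahn-Wilson conjecture fails at height two at all of these primes, and a different choice of generator does not repair it: the fp-spectra of type at most two which satisfy the telescope conjecture are not generated by fewer than $2^{\aleph_0}$ objects. One ingredient is a rigidity theorem for a permutation module of the Morava stabilizer group.
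\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We show that at height two and $p\geq 5$, the fp-spectra admit no description in terms of a short list of building blocks. This contrasts with lower heights and with the $K(n)$-local setting, where a single spectrum generates.

\subsection{Motivation: Generators for fp-spectra}

A bounded below, $p$-complete spectrum $X$ is \emph{fp} if its mod $p$ cohomology is finitely presented over the Steenrod algebra. By Mahowald and Rezk \cite[Proposition 3.2]{MR}, this holds exactly when $\pi_*(W\otimes X)$ is finite for some non-zero finite $p$-local spectrum $W$. If $W$ can be taken of type $n+1$, then $X$ has \emph{fp-type at most $n$}. Mahowald and Rezk conjecture that such an $X$ satisfies $L_n^fX\simeq L_nX$ \cite[Conjecture 7.3]{MR}. When this equivalence holds, we say that $X$ \emph{satisfies the telescope conjecture}.

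The Hahn-Wilson conjecture \cite[Conjecture 1.1]{LP} predicts that the spectra of fp-type at most $n$ form the thick subcategory generated by the $p$-complete $\BPn n$. Lee and Pstr\k{a}gowski prove it for $n=1$. They also prove a monochromatic form at all heights, extending work of Hahn and Mitchell \cite{HM} at height one.

\begin{theorem}[{\cite[Theorem 4.3]{LP}}]\label{thm:LP}
Let $F$ be a $K(n)$-local spectrum such that $\pi_*(W\otimes F)$ is degreewise finite for every finite $W$ of type $n$. Then $F$ lies in the thick subcategory generated by Morava $E$-theory.
\end{theorem}

A recent preprint of OpenAI \cite{OAI} shows that the global conjecture is false at height two for all sufficiently large primes. It constructs an fp-spectrum of type two which satisfies the telescope conjecture and does not lie in $\Thick(\BPn2)$.

This leaves open the question behind the conjecture, namely whether fp-spectra are built from a few standard ones. The spectrum $\BPn2$ might be the wrong generator, or one of several which are needed. In view of Theorem \ref{thm:LP}, one might still expect a generator to exist.

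\subsection{Independent families}

We show that this expectation is wrong. Call a spectrum $F$ \emph{$E(2)$-finite} if every homotopy group of $L_2(F/p)$ is finite. These spectra form a thick subcategory. It contains every spectrum of fp-type at most two which satisfies the telescope conjecture (Lemma \ref{lem:finite}), and in particular every form of $\BPn2$.

\begin{theorem}\label{thm:main}
Let $p\geq5$. There are a set $\mathcal S$ of cardinality $2^{\aleph_0}$, connective spectra $X_s$ for $s\in\mathcal S$, and a countable subset $\sigma(F)\subseteq\mathcal S$ for each $E(2)$-finite spectrum $F$, with the following properties.
\begin{enumerate}
\item Each $X_s$ has fp-type exactly two, satisfies the telescope conjecture, and has $\sigma(X_s)=\{s\}$.
\item If $X_s$ lies in the thick subcategory generated by a collection $\mathcal G$ of $E(2)$-finite spectra, then $s\in\sigma(F)$ for some $F\in\mathcal G$.
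\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $p\geq5$, and let $\mathcal C$ be the category of spectra of fp-type at most two which satisfy the telescope conjecture.
\begin{enumerate}
\item The Hahn-Wilson conjecture is false at height two.
\item Any set which generates $\mathcal C$ as a thick subcategory has cardinality at least $2^{\aleph_0}$.
\item The power set of the continuum embeds in the poset of thick subcategories of $\mathcal C$ which contain $\BPn2$.
\end{enumerate}
\end{corollary}

We stress what is not proved. Our methods do not reach the primes $2$ and $3$, and we do not know whether the $X_s$ lie in $\Thick(\BPn n)$ for some $n>2$. Part (2) applies to the category of all spectra of fp-type at most two only if the conjecture of Mahowald and Rezk holds at this height.

\subsection{Operators on Laurent series}

The shape of our examples is taken from \cite{OAI}. One works modulo $p$ and modulo the center of the stabilizer group, and takes the fiber $Y$ of a single operation $f$. The $K(1)$-localization of $Y$ is described by the kernel and cokernel of $f$ acting on Laurent series. One then sums the shifts of $Y$ over a period, and glues on a $K(1)$-local part which pairs cokernel classes of each copy with kernel classes of its neighbour. The idea of alternating between a module and its dual along a tower of cofiber sequences is also from \cite{OAI}. It is a relative of the ghost lemma \cite{Chr}.

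In \cite{OAI} the obstruction rests on comparing two growth rates, and the operator is constructed only at large primes. We use none of the results of that paper, and replace these two steps by new ones. The first is a statement about the three-dimensional group $G=(1+\Pi\mathcal O_D)/(1+p\ZZ_p)$ and its unramified torus $\Gamma\cong\ZZ_p$.

\begin{theorem}\label{thm:rigid}
Let $p\geq5$ and let $k$ be a finite field of characteristic $p$. Every proper quotient of the $k\iw G$-module $k\iw{G/\Gamma}$ is finite-dimensional.
\end{theorem}

Because of this, the kernel and cokernel of $f$ need only be infinite, with no condition on their growth. The second step (Theorem \ref{thm:operators}) produces such operators by a counting argument. It works for all $p\geq5$, and it leaves enough freedom to give a continuum of inequivalent operators. The set $\sigma(F)$ records which of these occur in the cohomology of $F$, and Theorem \ref{thm:LP} is what makes it countable.

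From now on $p\geq5$. We write $F/p$ for $F\otimes\sph/p$.

\section{Algebraic preliminaries}

In this section we prove Theorem \ref{thm:rigid} and apply it to cyclic modules over a twisted group algebra.

\subsection{The twisted group algebra}

\begin{notation}
Let $k=\FF_{p^2}$ and let $E$ be the Morava $E$-theory of the Honda formal group of height two over $k$. Thus $E_0=W(k)\iw u$, and the stabilizer group is $\mathbf G_2=\mathcal O_D^\times\rtimes\mathrm{Gal}(k/\FF_p)$, where $\mathcal O_D$ has uniformizer $\Pi$. The center $\ZZ_p^\times$ acts trivially on $E_0$. We have
\[
\mathbf G_2/\ZZ_p^\times=G\rtimes\Delta,\qquad \Delta=(k^\times/\FF_p^\times)\rtimes\mathrm{Gal}(k/\FF_p),
\]
and $\Delta$ has order prime to $p$. As usual, $u$ is chosen so that the Galois group fixes it and $k^\times/\FF_p^\times$ acts on it through a faithful character. We put
\[
V=k((u)),\qquad z=u^{p+1},\qquad V_0=V^\Delta=\FF_p((z)),
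\]
and write $v$ for the $u$-adic valuation. Let $G_l\leq G$ be the image of $1+\Pi^l\mathcal O_D$. Let $\Gamma\leq G$ be the image of $1+pW(k)$, with generator $\gamma$.
\end{notation}

\begin{recollection}\label{rec:keating}
Keating \cite[Theorem 1.1]{Ke} determines to which order an endomorphism lifts to the universal deformation in characteristic $p$. In our notation, for $g\in G_l\setminus G_{l+1}$ the number $v(g(u)/u-1)$ is equal to $i_l$, where
\[
i_1=1,\qquad i_{l+1}-i_l=p^{\lceil l/2\rceil}.
\]
Since $[G:G_{2m}]=p^{3m-1}$ and $[G:G_{2m+1}]=p^{3m}$, we get
\begin{equation}\label{eq:capacity}
\sum_{l\geq1}\frac{i_{l+1}-i_l}{[G:G_{l+1}]}=\frac1{p-1}.
\end{equation}
In particular $G$ acts faithfully on $V$. Hence $V^G=k$, since $V$ is finite over $k((x))$ for every non-constant $x$ of positive valuation.
\end{recollection}

\begin{recollection}\label{rec:auslander}
Let $\Lambda=k\iw u\iw G$ be the completed twisted group algebra. The element $u$ is normal, and the associated graded ring of the $u$-adic filtration is $k\iw G[u]$. As $G$ is $p$-valued, $\Lambda$ is an Auslander regular noetherian domain of global dimension $4$; see \cite{AB,LvO}.

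The \emph{grade} of a finitely generated module $N$ is the least $s$ with $\Ext^s(N,\Lambda)\neq0$. A non-zero module is \emph{critical} if all its proper quotients have larger grade. We use the following standard facts \cite{Lev,LvO}.
\begin{enumerate}
\item The grade of an extension is the minimum of the grades of the two ends, and $\grade\Ext^s(N,\Lambda)\geq s$.
\item The torsion modules are those of positive grade. A module which is finite over $k\iw u$ has grade at least $3$.
\item Every finitely generated module has a finite filtration with critical quotients. Any two non-zero submodules of a critical module intersect non-trivially.
\end{enumerate}
\end{recollection}

\subsection{Quotients of the permutation module}

Theorem \ref{thm:rigid} is a non-commutative relative of Chai's rigidity theorem for formal tori \cite{Chai}. The use of high $p$-th powers of a group element together with a Moore determinant follows Ardakov, Wei and Zhang \cite{AWZ} and Ardakov \cite{Ard}.

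In this subsection only, $k$ is algebraically closed. Theorem \ref{thm:rigid} follows from this case by extension of scalars.

The groups $U_m=G_{2m+1}$, for $m\geq1$, are uniform and normal in $G$, and $U_{m+1}=U_m^p$. Let $H\leq G$ be open and let $J$ be a finitely generated $k\iw H$-module of dimension at most one. Choose $U_m\leq H$, let $\mm$ be the augmentation ideal of $k\iw{U_m}$, and put
\[
e(J)=p^{-m}\lim_n\dim_k\mm^nJ/\mm^{n+1}J.
\]
Passing from $U_m$ to $U_{m+1}$ replaces the variables of $\gr k\iw{U_m}$ by their $p$-th powers, so $e(J)$ does not depend on $m$. It is additive and invariant under conjugation. Hence induction multiplies it by the index. If $J$ has dimension one, then $e(J)\geq p^{-m}$ whenever $U_m\leq H$.

Call $(H,J)$ a \emph{pair} if $J$ has dimension one and is generated by a vector fixed by an open subgroup of $\Gamma\cap H$.

\begin{lemma}\label{lem:descend}
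For every pair $(H,J)$ there is a pair $(H',J')$ with $H'$ a proper subgroup of $H$ and $[H:H']\,e(J')\leq e(J)$.
\end{lemma}

\begin{proof}
Let the generator $x$ be fixed by the open subgroup $\Gamma'\leq\Gamma\cap H$ generated by $\gamma'=\exp\theta$. Consider the function
\[
\psi\colon H/\Gamma'\to\mathrm{Lie}(G),\qquad\psi(h)=\Ad_h\theta-\theta.
\]
The $\ZZ_p$-span $\mathcal L$ of its values is non-zero and stable under $\Ad(H)$. It is therefore a lattice in the simple Lie algebra $\mathrm{Lie}(G)$. For $a$ large, $U=\exp(p^a\mathcal L)$ is a uniform normal subgroup of $H$. Filter $J$ by the powers of the augmentation ideal $\mm$ of $k\iw U$. Then $\gr J$ is a module over the polynomial ring $\gr k\iw U$, supported at finitely many points $\pp$ of the projective plane.

Let $Q_\pp J$ be the microlocalization at $\pp$ \cite[Chapter IV]{LvO}. It is a complete filtered $k\iw U$-module, and its associated graded is the homogeneous localization $(\gr J)_\pp$. Let $J_\pp$ be the image of $J$ in it. The map $\gr J\to\bigoplus_\pp(\gr J)_\pp$ is bijective in large degrees. Hence $J\to\bigoplus J_\pp$ has finite-dimensional kernel and cokernel. The group $H$ permutes the summands.

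Choose $\pp$ such that the image $x_\pp$ of $x$ is non-zero, and let $H_\pp$ be its stabilizer. The module $Q_\pp J$ has no non-zero finite-dimensional submodule, so $(H_\pp,k\iw{H_\pp}x_\pp)$ is a pair. If $H_\pp\neq H$, it satisfies the required inequality. Otherwise we replace $J$ by $J_\pp$, and so assume that $J\subseteq Q_\pp J$. Write $J=k\iw{H/\Gamma'}/N$.

For a basis $\xi_1,\xi_2,\xi_3$ of $\mathcal L$, put $b_i=\exp(p^a\xi_i)-1$. Let $X_i$ be the symbol of $b_i$, and let $\alpha_i$ be its value at a vector representing $\pp$. We choose the basis so that $\alpha_1,\dots,\alpha_d$ are linearly independent over $\FF_p$ and $\alpha_i=0$ for $i>d$. Here $d\geq1$. Write $\psi\equiv\sum\phi_i\xi_i$ modulo $p\mathcal L$, with locally constant functions $\phi_i\colon H/\Gamma'\to\FF_p$. None of them is constant, since $\psi$ spans $\mathcal L$ and $\psi(1)=0$.

Let $r$ be large and put $P=p^{r-a}$. For $h\in H$ we have $\gamma'^{p^r}h\Gamma'=c\,h\Gamma'$, where
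\[
c=\exp(p^r\theta)\exp(-p^r\Ad_h\theta)\in\exp\bigl(-p^r\psi(h)+p^{r+1}\mathcal L\bigr).
\]
Thus $c-1\equiv-\sum\phi_i(h)b_i^P$ modulo $\mm^{2P}$. By linearity and continuity, every measure $w\in k\iw{H/\Gamma'}$ satisfies
\[
(\gamma'^{p^r}-1)w+\sum_ib_i^P(\phi_iw)\in\mm^{2P}k\iw{H/\Gamma'}.
\]
Now take $w\in N$, and let $y_i\in J$ be the class of $\phi_iw$. Then $\sum b_i^Py_i\in\mm^{2P}J$ for all large $r$.

We claim that $y_1=\dots=y_d=0$. If not, let $t$ be the least filtration degree in $Q_\pp J$ of these elements, and let $\overline y_i$ be their classes in degree $t$. There is an integer $\nu$ such that the $\nu$-th power of any linear form vanishing at $\pp$ kills $(\gr J)_\pp$. So for $i>d$, the element $b_i^Py_i$ has degree at least $P+P/\nu-O(1)$. In degree $t+P$ we are left with $\sum_{i\leq d}X_i^P\overline y_i=0$. On $(\gr J)_\pp$ the form $X_1$ is invertible, and $X_i^P=(\alpha_i/\alpha_1)^PX_1^P$. Hence $\sum_{i\leq d}\alpha_i^P\overline y_i=0$ for all large powers $P$ of $p$. The Moore determinant of $\alpha_1,\dots,\alpha_d$ is non-zero, so all $\overline y_i$ vanish. This contradiction proves the claim.

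We have shown that $\phi_1N\subseteq N$. The translates of $\phi_1$ generate the algebra of functions on $H/H'$ for some proper open subgroup $H'\geq\Gamma'$, and this algebra preserves $N$. Therefore $J=\Ind_{H'}^HJ'$ with $J'=k\iw{H'}x$, and $(H',J')$ is the required pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Give $G$ the $p$-valuation which is $l/2$ on $G_l\setminus G_{l+1}$. By Lazard's theory \cite{Laz}, $\gr k\iw G$ is the enveloping algebra of a three-dimensional Heisenberg algebra, whose center is spanned by the symbol of $\gamma-1$. So $\gr k\iw{G/\Gamma}$ is a polynomial ring in two variables, and a proper quotient $J$ has dimension at most one.

Suppose that $J$ has dimension one. Starting from $(G,J)$, Lemma \ref{lem:descend} gives pairs $(H_i,J_i)$ with $H_i$ strictly decreasing and $[G:H_i]\,e(J_i)\leq e(J)$. Inducing $J_i$ up to $H_iU_m$ shows that $[H_iU_m:H_i]\,e(J_i)\geq p^{-m}$. Therefore
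\[
[G:H_iU_m]\leq e(J)\,p^m
\]
for all $i$ and $m$. The same bound then holds for $H_\infty=\bigcap H_i$, which consequently has dimension at least two. But $\mathrm{Lie}(G)$ consists of the trace zero elements of a division algebra, and so has no two-dimensional subalgebra. Thus $H_\infty$ is open, which is impossible since the $H_i$ strictly decrease.
\end{proof}

\subsection{Modules with one relation}

We return to $k=\FF_{p^2}$. Fix $\iota\in k^\times$ with $\iota^p=-\iota$. The Frobenius inverts $\gamma$, so the element
\[
f_0=\iota(\gamma-\gamma^{-1})
\]
lies in $\Lambda^\Delta$. It is a unit multiple of $\gamma-1$.

\begin{definition}
An element $f\in\Lambda^\Delta$ is \emph{admissible} if $f\equiv f_0$ modulo $u$. We then put $M_f=\Lambda/\Lambda f$. We call $f$ and $f'$ \emph{equivalent} if $M_f$ and $M_{f'}$ have isomorphic non-zero submodules. We say that $f$ \emph{occurs} in a finitely generated module $N$ if some non-zero submodule of $M_f$ is a subquotient of the torsion submodule of $N$.
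\end{definition}

\begin{lemma}\label{lem:onerelation}
Let $f$ be admissible.
\begin{enumerate}
\item Every non-zero submodule $N\subseteq M_f$ is contained in some $u^aM_f$ with $u^aM_f/N$ finite over $k\iw u$. In particular, $M_f$ is critical of grade one.
\item If a left ideal $I$ strictly contains $\Lambda f$, then $\{x\in V\mid Ix=0\}$ is finite.
\item If a right ideal $I$ strictly contains $f\Lambda$, then the closure of $IV$ has finite codimension in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $M_f$ is $u$-torsion-free and $u$-adically complete, and $u^aM_f/u^{a+1}M_f\cong k\iw{G/\Gamma}$ for all $a$. Take $a$ maximal with $N\subseteq u^aM_f$. By Theorem \ref{thm:rigid}, $u^aM_f/N$ is finite-dimensional modulo $u$. This proves (1).

By (1), the $V$-vector space $(\Lambda/I)[1/u]$ in (2) is finite-dimensional. Since $V^G=k$, invariant vectors of a semilinear representation which are independent over $k$ are independent over $V$. So there are only finitely many $\Lambda$-linear maps from $\Lambda/I$ to any one-dimensional semilinear representation. This gives (2).

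The anti-automorphism of $\Lambda$ which fixes $k\iw u$ and inverts group elements sends $-f$ to an admissible element. It turns the continuous dual $V\,du$ of $V$ into a one-dimensional semilinear representation. By the previous paragraph, only finitely many continuous functionals vanish on $IV$, which is (3).
\end{proof}

Since the $M_f$ are critical, equivalence is an equivalence relation.

\begin{lemma}\label{lem:occur}
Only finitely many equivalence classes occur in a finitely generated module. If $f$ and $f'$ are equivalent, then the set
\[
\Sigma(f)=\{v(x)\mid x\in V,\ x\neq0,\ fx=0\}
\]
is a translate of $\Sigma(f')$.
\end{lemma}

\begin{proof}
Filter the torsion submodule of $N$ with critical quotients $C_1,\dots,C_l$. If $f$ occurs in $N$, then a non-zero submodule of $M_f$ is a subquotient of some $C_i$. As it has grade one, it is a submodule of $C_i$. Two admissible elements with the same $i$ are equivalent.

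For the second claim, let $N\subseteq u^aM_f$ be as in Lemma \ref{lem:onerelation}(1). The quotient has grade at least three, so $\Ext^1(N,\Lambda)\cong\Ext^1(u^aM_f,\Lambda)$. The module $u^aM_f$ has one generator and one relation, and so it is recovered as $\Ext^1(\Ext^1(N,\Lambda),\Lambda)$. Hence $u^aM_f\cong u^{a'}M_{f'}$ for some $a$ and $a'$. Finally, the images of the non-zero homomorphisms $u^aM_f\to V$ are exactly the modules $u^{a+n}k\iw u$ with $n\in\Sigma(f)$.
\end{proof}

\section{Operators on Laurent series}

The ring $\Lambda^\Delta$ acts on $V_0$ and preserves the subspaces $V_{\leq n}=z^{-n}\FF_p\iw z$. This section is devoted to the following result.

\begin{theorem}\label{thm:operators}
There are $2^{\aleph_0}$ pairwise inequivalent admissible elements $f$ whose action on $V_0$ has the following properties:
\begin{enumerate}
\item $\ker f\cap V_{\leq0}$ is infinite,
\item $V_0/(fV_0+V_{\leq0})$ is infinite,
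\item $(fV_0\cap V_{\leq0})/fV_{\leq0}$ is finite.
\end{enumerate}
\end{theorem}

\subsection{Interpolation}

Put $e_n=z^{-n}$. For $f\in\Lambda^\Delta$ and $j\geq0$, we call the coefficient of $e_{n-j}$ in $fe_n$ the \emph{entry of length $j$ at $n$}. The next lemma is Newton interpolation on an orbit of $G$, in the manner of Amice \cite{Am}.

\begin{lemma}\label{lem:interpolate}
Let $j\geq1$, and let $I$ be an interval containing at most $(p-\frac14)j$ integers. There is an element of $\Lambda^\Delta\cap u^{\lceil j/16\rceil}\Lambda$ whose entries of length less than $j$ vanish, and whose entries of length $j$ take arbitrarily prescribed values on $I$.
\end{lemma}

\begin{proof}
Choose coset representatives for each $G_l/G_{l+1}$, starting with the identity, and multiply them according to the mixed radix expansion of an integer $m\geq0$. This gives distinct elements $g_m\in G$ such that $g_mG_l=g_{m'}G_l$ exactly when $m\equiv m'$ modulo $[G:G_l]$. Write $g_m(z)=z(1+t_m)$. Then $v(t_m)\geq1$, and $v(t_m-t_{m'})=i_l$ if $g_{m'}^{-1}g_m\in G_l\setminus G_{l+1}$.

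Consider the divided difference
\[
D_d=\sum_{m=0}^d\ \prod_{m'\leq d,\ m'\neq m}(t_m-t_{m'})^{-1}\cdot g_m.
\]
For fixed $m$, at most $d/[G:G_{l+1}]$ of the other $g_{m'}$ lie in $g_mG_{l+1}$. By \eqref{eq:capacity}, each denominator has valuation at most $dp/(p-1)$. For $d\leq(p-\frac14)j$, the coefficients of $z^jD_d$ therefore have valuation at least
\[
(p+1)j-\frac{p(p-\frac14)}{p-1}\,j=\frac{p-4}{4(p-1)}\,j\geq\frac j{16}.
\]
On the other hand, $D_d(e_n)/e_n$ is the divided difference of $(1+t)^{-n}$ at $t_0,\dots,t_d$, and this is congruent to $\binom{-n}d$ modulo $u$. So the average of $z^jD_d$ over $\Delta$ has no entries of length less than $j$, and its entry of length $j$ at $n$ is $\binom{-n}d$. For $d<|I|$, these functions span all functions $I\to\FF_p$.
\end{proof}

\subsection{Bars}

We record the triangular normal form of an operator as a barcode, as in persistent homology.

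\begin{recollection}\label{rec:bars}
A \emph{barcode} is a set of pairs of integers $(s,t)$ with $s\geq t$, no two of which have the same \emph{source} $s$ or the same \emph{target} $t$. The \emph{length} of the bar $(s,t)$ is $s-t$, and it \emph{crosses} $n$ if $t<n\leq s$. An integer which is not the source of any bar is a \emph{free source}. \emph{Free targets} are defined in the same way.

By Gaussian elimination, each $f\in\Lambda^\Delta$ has a unique barcode such that, for all $a\leq b$, the rank of $f$ on $V_{\leq b}/V_{\leq a-1}$ is the number of bars with $a\leq t\leq s\leq b$. The bars of length at most $j$ depend only on the entries of length at most $j$. Fix all entries of length less than $j=s-t$. If $s$ is the source or $t$ is the target of a shorter bar, then $(s,t)$ is not a bar. Otherwise it is a bar for all but exactly one value of the entry of length $j$ at $s$.
\end{recollection}

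\begin{lemma}\label{lem:bars}
Let $f\in\Lambda^\Delta$.
\begin{enumerate}
\item If $N$ is a power of $p$, the set of bars of length less than $N/(p+1)$ is invariant under translation by $N$.
\item An integer $n$ is a free source if and only if $-(p+1)n\in\Sigma(f)$.
\item Suppose that $f$ has infinitely many negative free sources, infinitely many positive free targets, and only finitely many bars crossing $1$. Then $f$ has the three properties of Theorem \ref{thm:operators}.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in G$ we have $g(z^N)/z^N\equiv1$ modulo $u^N$. So the entries of length less than $N/(p+1)$ are $N$-periodic, which gives (1).

The integer $n$ is a free source exactly when, for every $a$, some vector with leading term $e_n$ is sent into $V_{\leq a}$. By compactness, this means that $f$ kills a vector of $V_0$ with leading term $e_n$. Averaging over $\Delta$ shows that we may equally use vectors of $V$, and (2) follows.

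Dually, if $t$ is a free target, there is a functional which vanishes on $fV_0+V_{\leq t-1}$ but not on $e_t$. This and (2) give the first two properties. The dimension of the kernel of $f$ on $V_{\leq b}/V_{\leq0}$ is the number of free sources in $[1,b]$ plus the number of bars with source in $[1,b]$ which cross $1$. The image of $\ker f$ accounts for the free sources. So $f^{-1}(V_{\leq0})/(V_{\leq0}+\ker f)$ is finite, and $f$ maps it isomorphically onto the group in the third property.
\end{proof}

Put $\varepsilon=p-\frac32$. Since $p\geq5$, we have
\begin{equation}\label{eq:eps}
\varepsilon>2,\qquad2\varepsilon>p,\qquad\varepsilon(1+\varepsilon)>2(p+1).
\end{equation}
The following count is the source of the kernel vectors we need.

\begin{proposition}\label{prop:count}
Consider a barcode which has a free source and satisfies the periodicity of Lemma \ref{lem:bars}(1). Suppose that for all large $j$, no bar of length $j$ has its source in $[-\varepsilon j,j]$. Then there are infinitely many negative free sources and infinitely many negative free targets.
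\end{proposition}

\begin{proof}
Let $S$ and $T$ be the sets of free sources and free targets, and let $\Phi(n)$ be the number of bars crossing $n$. By hypothesis $\Phi(0)$ is finite. We also have
\begin{equation}\label{eq:flux}
\Phi(n)-\Phi(n+1)=1_T(n)-1_S(n).
\end{equation}
As $\Phi\geq0$, the claim about $T$ follows from the claim about $S$. So suppose that $S\subseteq[-R,\infty)$ for some integer $R\geq0$. By \eqref{eq:flux}, for $n\leq-R$,
\begin{equation}\label{eq:flux2}
\Phi(n)=\Phi(-R)+|T\cap[n,-R)|.
\end{equation}

Let $N$ be a large power of $p$. Call a bar \emph{long} if its length is at least $N/(p+1)$, and \emph{short} otherwise. We take $N$ so large that all bars crossing $-R$ are short. Let $a\in\{1,2\}$, and put
\[
n_a=-aN-R,\qquad x_a=R+(aN+R)/\varepsilon.
\]
By periodicity, exactly $\Phi(-R)$ short bars cross $n_a$.

A long bar $(s,t)$ of length $j$ with $t<0$ has $s<j$. By hypothesis it then has $s<-\varepsilon j$, so that
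\begin{equation}\label{eq:ratio}
j<|s|/\varepsilon\qquad\text{and}\qquad j<|t|/(1+\varepsilon).
\end{equation}
Suppose that such a bar crosses $n_a$, and put $t'=t+aN$. The first inequality gives $-x_a<t'<-R$. By periodicity, $t'$ is not the target of a short bar. It is not the target of a long bar either: by \eqref{eq:ratio} and \eqref{eq:eps}, that bar would have length less than $x_2/(1+\varepsilon)<N/(p+1)$. So $t'\in T$, and we obtain
\begin{equation}\label{eq:long}
\#\{\text{long bars crossing }n_a\}\leq|T\cap(-x_a,-R)|.
\end{equation}
Comparing with \eqref{eq:flux2}, we see that $T$ does not meet $[n_a,-x_a]$. By the first two inequalities of \eqref{eq:eps}, these intervals cover a half-line as $a$ and $N$ vary. Thus $T$ is bounded below.

Now enlarge $R$ so that $T\subseteq[-R,\infty)$ and so that there is a free source $s_0$ with $|s_0|\leq R$. For large $N$, \eqref{eq:long} shows that no long bar crosses $-N-R$. But $s_0-N$ is not free, and by periodicity it is not the source of a short bar. So it is the source of a long bar, and that bar crosses $-N-R$. This is a contradiction.
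\end{proof}

Applying the reflection $(s,t)\mapsto(-t,-s)$ gives a mirror statement. If there is a free target, and for large $j$ no bar of length $j$ has its source in $[0,j+\varepsilon j]$, then there are infinitely many positive free targets.

\subsection{Construction of the operators}

\begin{proof}[Proof of Theorem \ref{thm:operators}]
Starting from $f_0$, we add one element from Lemma \ref{lem:interpolate} for each length $j=5,6,\dots$ in turn. The sum converges to an admissible element, and the correction at length $j$ does not change the shorter bars. By Recollection \ref{rec:bars}, for any interval $I$ with at most $(p-\frac14)j$ integers we can arrange that no bar of length $j$ has its source in $I$. We call this \emph{clearing} $I$.

At each stage we keep a finite set of \emph{marked} sources and targets, none of which belongs to a bar of a length already treated. They lie in $[-b,b]$, where the last length treated is at least $4(b+1)$. No later bar of length $j$ will have its source in $[-b,j+b]$, so marked sources and targets are free in the limit. At the start $b=0$, and we mark the source $0$, which is allowed since $f_0(1)=0$. We then alternate between two steps. In each, the intervals are small enough because $j\geq4(b+1)$.

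\emph{Left step.} Let $f'$ be the element which would result from clearing $[-\varepsilon j,j+b]$ at all further lengths. By Proposition \ref{prop:count}, it has infinitely many negative free sources and targets. Choose distinct free sources $s_1,s_2<-b$ and a free target $t_1<-b$, and let $b'$ be the largest of their absolute values. Choose a free target $t_2<t_1$ such that $j'=s_2-t_2$ exceeds both $4(b'+1)$ and the lengths treated so far.

Follow the construction of $f'$ at lengths less than $j'$, and mark $s_1$ and $t_1$. At length $j'$ we have two options. We may clear $[-\varepsilon j',j'+b]$ and mark $s_2$. Or we may choose the entries on this interval so that $(s_2,t_2)$ is the only bar of length $j'$ with source in it. In both cases we replace $b$ by $b'$.

\emph{Right step.} Let $f''$ be the element which would result from clearing $[-b,j+\varepsilon j]$ at all further lengths. There is a marked target, so by the mirror statement $f''$ has a free target $t>b$. Follow the construction of $f''$ up to some length at least $4(t+1)$, mark $t$, and replace $b$ by $t$.

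The limit $f$ has infinitely many negative free sources and infinitely many positive free targets. No bar of length $j\geq5$ has its source in $[0,j]$, so only finitely many bars cross $1$. By Lemma \ref{lem:bars}, $f$ has the three required properties.

In each left step, $s_2$ is a free source of the limit under the first option and not under the second. Hence we obtain $2^{\aleph_0}$ different sets $\Sigma(f)$. By Lemma \ref{lem:occur}, each equivalence class accounts for only countably many of them.
\end{proof}

\section{Construction of fp-spectra}

We now attach a spectrum to each operator of Theorem \ref{thm:operators}.

\begin{notation}
We put $q=2p-2$, $L=L_{K(1)}$ and $\widehat F=L_{K(2)}F$. We write
\[
\bpi_n(F)=\pi_n(F/p)=[\Sigma^{n-1}\sph/p,F].
\]
For $K(1)$-local $F$, we use $v_1$ to identify $\bpi_n(F)$ with $\bpi_{n+q}(F)$.
\end{notation}

\begin{lemma}\label{lem:finite}
A spectrum of fp-type at most two which satisfies the telescope conjecture is $E(2)$-finite. If $F$ is $E(2)$-finite, then:
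\begin{enumerate}
\item $\widehat F$ lies in $\Thick(E)$,
\item the map $\bpi_n(\widehat F)\to\bpi_n(L\widehat F)$ has finite kernel,
\item its image meets the image of $\bpi_n(LF)$ in a finite group.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ have fp-type at most two, and let $C$ be the fiber of $F/p\to L_2^fF/p$. The spectrum $C/v_1$ has an exhaustive increasing filtration whose quotients are shifts of $F\otimes\sph/(p,v_1,v_2)$, by amounts tending to $-\infty$. So it is bounded above and has finite homotopy groups. In the same way $C$ is filtered by shifts of $C/v_1$, and so it has finite homotopy groups. As $F/p$ also has finite homotopy groups, the first claim follows.

Part (1) is Theorem \ref{thm:LP}. Parts (2) and (3) follow from the fracture square, which presents $L_2F/p$ as the pullback of $LF/p\to L\widehat F/p\leftarrow\widehat F/p$.
\end{proof}

\begin{recollection}\label{rec:algebraic}
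Let $\tE=E^{h\FF_p^\times}$, which generates the same thick subcategory as $E$. By Hovey's calculation \cite{Ho}, its ring of operations is $R^*=\tE^*\iw{\mathbf G_2/\FF_p^\times}$. This ring is concentrated in degrees divisible by $q$. It is noetherian of graded global dimension $6$, by \cite[\S2.2]{LP} and the fact that $1+\Pi\mathcal O_D$ is torsion-free and has index prime to $p$.

We use the following theorem of Patchkoria \cite{Pa}; see also \cite{PP}. Suppose that the homotopy ring of an $\mathbf E_1$-ring is concentrated in degrees divisible by $q$ and has graded global dimension less than $q-1$. Then the homotopy category of its modules is equivalent to the derived category of differential graded modules over its homotopy ring. The equivalence commutes with suspension and takes homotopy groups to homology.

Since $q\geq8$, this applies to the endomorphism ring of $\tE$. We obtain a fully faithful contravariant functor $F\mapsto C(F)$ from the homotopy category of $\Thick(E)$ to the derived category of $R^*$, with $H^*C(F)=\tE^*F$. We will not need it to preserve triangles. If $\tE^*F$ is concentrated in degrees divisible by $q$, then $C(F)\cong\tE^*F$. Maps between such objects are the same as maps of modules.
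\end{recollection}

Let $\psi=1+p\in\ZZ_p^\times\leq\mathbf G_2$, and let $\tB$ be the total fiber of the commuting maps $p$ and $\psi-1$ on $\tE$. These form a regular sequence in $R^*$, and $\psi$ is central modulo $p$. So
\[
\tE^*\tB=A^*:=R^*/(p,\psi-1),\qquad[\tB,\tB]=A^0=\tL:=\Lambda\rtimes\Delta.
\]
Both $p$ and $\psi-1$ act by zero on $\bpi_*(\tE)$. Hence $\bpi_*(\tB)$ is made of four copies of $\bpi_*(\tE)$, shifted by $0,-1,-1,-2$. In particular, $\bpi_0(\tB)=k\iw u$ and $\bpi_0(L\tB)=V$, with the usual action of $\tL$. The group $\bpi_{qn}(\tB)$ maps isomorphically onto $u^{-n}k\iw u\subseteq V$.

Let $e\in\tL$ be the idempotent which averages over $\Delta$, and let $B$ be the corresponding summand of $\tB$. The ring $\Lambda^\Delta$ acts on $B$ in the homotopy category, and $\bpi_0(LB)=V_0$.

Put $\MM=L(\Sigma^{-1}\sph/p)$. For an $\FF_p$-vector space $W$, write $\MM\otimes W$ for a sum of copies of $\MM$ indexed by a basis. A map from $\MM\otimes W$ to a $K(1)$-local spectrum $F$ is the same as a linear map $W\to\bpi_0(F)$.

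\begin{lemma}\label{lem:K1}
The map $\MM\otimes V_0\to LB$ is an equivalence.
\end{lemma}

\begin{proof}
It suffices to treat $\MM\otimes V\to L\tB$. Let $K$ be the periodic Adams summand, with Adams operation $\Psi=\psi^{1+p}$. Multiplication by $1+p$ commutes with every isomorphism of formal groups, and acts trivially modulo $p$ on invariant differentials. So $\Psi\otimes\psi$ acts as the identity on $K_*(\tE)/p$.

The fiber of $\Psi-1$ on $K\otimes\tE/p$ is $L\tE/p$, which has even homotopy groups. Thus $\Psi-1$ is surjective on $K_*(\tE)/p$, with kernel $V[v_1^{\pm1}]$. The same then holds for $\psi-1$. It follows that $K_*(\tB)=\Sigma^{-1}V[v_1^{\pm1}]$, and that the given map is a $K_*$-isomorphism.
\end{proof}

\begin{construction}\label{con:X}
Let $f$ be as in Theorem \ref{thm:operators}. Define $Y$ by the cofiber sequence
\[
Y\longrightarrow B\xrightarrow{\ f\ }B\xrightarrow{\ \partial\ }\Sigma Y.
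\]
Since $\tL e\cong\Lambda$, the cohomology $\tE^*Y$ is concentrated in degrees divisible by $q$, and $\tE^0Y=M_f$. We have $\bpi_0(LY)=\ker f$ and $\bpi_0(Y)=\ker f\cap V_{\leq0}$.

Choose a complement $W_1$ of $\ker f\cap V_{\leq0}$ in $\ker f$, and a complement $W_2$ of $fV_0+V_{\leq0}$ in $V_0$. By properties (1) and (2) of $f$, there is a linear map
\[
\varphi\colon W_2\to\ker f\cap V_{\leq0}
\]
of infinite rank. Put $\mathbf Y=\bigoplus_{i=0}^{q-1}\Sigma^iY$. We use a superscript $(i)$, read modulo $q$, for classes in the $i$-th summand. Let
\[
Z=\bigoplus_{i=0}^{q-1}\Sigma^i\MM\otimes(W_1\oplus W_2)\longrightarrow L\mathbf Y
\]
be the map given on the $i$-th summand by
\begin{equation}\label{eq:glue}
(x,w)\longmapsto x^{(i)}+(\partial w)^{(i+1)}+\varphi(w)^{(i)}\ \in\ \bpi_i(L\mathbf Y).
\end{equation}
Finally, put $X_f=\tau_{\geq0}(Z\times_{L\mathbf Y}\mathbf Y)$.
\end{construction}

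\begin{proposition}\label{prop:fp}
The spectrum $X_f$ has fp-type exactly two and satisfies the telescope conjecture. Moreover $\widehat{X}_f\simeq\mathbf Y$ and $LX_f\simeq Z$, and the map $LX_f\to L\widehat X_f$ is \eqref{eq:glue}.
\end{proposition}

\begin{proof}
We first show that $\bpi_n(Z)\oplus\bpi_n(\mathbf Y)\to\bpi_n(L\mathbf Y)$ has finite kernel and cokernel.

Suppose for the moment that $\varphi=0$, so that we can treat one copy of $Y$ at a time. By Lemma \ref{lem:K1}, $\bpi_n(LB)=V_0\otimes\bpi_n(\MM)$, with $\Lambda^\Delta$ acting on the first factor. The subgroup $P_n=\bpi_n(B)$ is an $\FF_p\iw z$-lattice, so it is commensurable with $V_{\leq0}\otimes\bpi_n(\MM)$. Consider the maps
\begin{align*}
(W_1\otimes\bpi_n\MM)\oplus\ker(f|P_n)&\longrightarrow\ker f\otimes\bpi_n\MM,\\
(W_2\otimes\bpi_{n+1}\MM)\oplus\coker(f|P_{n+1})&\longrightarrow\coker f\otimes\bpi_{n+1}\MM.
\end{align*}
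Both have finite kernel and cokernel, by the choice of $W_1$ and $W_2$ and by property (3) of $f$. Our map is an extension of these two.

Now restore $\varphi$. Each $\varphi(w)$ lifts to a map $\Sigma^{-1}\sph/p\to Y$. After multiplication by a fixed power $v_1^a$, all of $\bpi_n(\MM)$ comes from $\bpi_{n+qa}(\Sigma^{-1}\sph/p)$. So the contribution of $\varphi$ lies in the image of $\bpi_{n+qa}(\mathbf Y)$. This contains the image of $\bpi_n(\mathbf Y)$ with finite index, since $\mathbf Y/(p,v_1)$ has finite homotopy groups. Thus modulo the image of $\bpi_n(\mathbf Y)$, the contribution of $\varphi$ has finite rank, and the claim persists.

Let $X'=Z\times_{L\mathbf Y}\mathbf Y$. It is $E(2)$-local and killed by a power of $p$, and we have just shown that $X'/p$ has finite homotopy groups. Hence so does $X'$. Its localizations at $K(2)$ and $K(1)$ are $\mathbf Y$ and $Z$.

If $W$ is finite of type three, then $W\otimes X'=0$. So $W\otimes X_f\simeq\Sigma^{-1}W\otimes\tau_{<0}X'$ is bounded on both sides and has finite homotopy groups, and $X_f$ has fp-type at most two. The bounded above torsion spectrum $\tau_{<0}X'$ is $L_2^f$-acyclic, so $L_2^fX_f\simeq X'\simeq L_2X_f$. The type is exactly two because $\mathbf Y\neq0$.
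\end{proof}

\section{The obstruction to finite constructions}

Fix $f$ as in Theorem \ref{thm:operators}. For an $E(2)$-finite spectrum $F$, we put
\[
H^d(F)=[\widehat F,\Sigma^d\tB].
\]
This is a cohomology theory with values in left $\Lambda$-modules. Dually, $[\tB,\Sigma^d\widehat F]$ is a right $\Lambda$-module. We will pass back and forth between the two.

\subsection{The \texorpdfstring{$K(2)$}{K(2)}-local step}

Put $\overline C(F)=A^*\otimes^{\mathbf L}_{R^*}C(\widehat F)$. The Koszul complex gives an isomorphism of bimodules $\RHom_{R^*}(A^*,R^*)\cong A^*[-2]$. By Recollection \ref{rec:algebraic}, there are then natural $\Lambda$-linear isomorphisms
\begin{equation}\label{eq:dual}
H^{d+2}(F)\cong H^d\overline C(F),\qquad[\tB,\Sigma^d\widehat F]\cong H^d\RHom_{A^*}(\overline C(F),A^*).
\end{equation}
By Lemma \ref{lem:finite}(1), each $H^d(F)$ is finitely generated.

For $F=Y$, we find that $H^2(Y)\cong M_f$, and that $H^d(Y)=0$ unless $d\equiv0,1,2$ modulo $q$. Each $H^d(Y)$ is an extension of at most two homogeneous pieces of $\tE^*Y$. Multiplication by powers of $v_1$ identifies these pieces with modules $u^aM_f$, where $a\in\ZZ$.

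For a map $g\colon Y\to\widehat F$, let
\[
I(g)=\{r\in\Lambda\mid g\circ\partial\circ e\circ r=0\colon\tB\to\Sigma\widehat F\}.
\]
This is a right ideal containing $f$.

\begin{lemma}\label{lem:torsion}
If $I(g)=f\Lambda$, then $g^*\colon H^2(F)\to H^2(Y)$ is non-zero on the torsion submodule.
\end{lemma}

\begin{proof}
The ring $A^*$ has a unit in degree $q$, and $\Ext_{\tL}(-,\tL)\cong\Ext_\Lambda(-,\Lambda)$. So \eqref{eq:dual} gives a natural spectral sequence of right $\Lambda$-modules
\[
\Ext^s_\Lambda(H^{j+2}(F),\Lambda)\Longrightarrow[\tB,\Sigma^{s-j}\widehat F],
\]
concentrated in $0\leq s\leq4$. The part of the abutment in filtration at least two has grade at least two.

The cohomology of $Y$ is torsion, so $[\tB,\Sigma Y]$ lies in filtration at least one. Modulo filtration two, its image in $[\tB,\Sigma\widehat F]$ is a subquotient of the image of
\[
\Ext^1(H^2(Y),\Lambda)\longrightarrow\Ext^1(H^2(F),\Lambda).
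\]
Suppose that $g^*$ vanishes on torsion. Then this map factors through $\Ext^1(N,\Lambda)$ with $N$ finitely generated and torsion-free. Embedding $N$ in a finite free module $P$ gives $\Ext^1(N,\Lambda)\cong\Ext^2(P/N,\Lambda)$, which has grade at least two. So $\Lambda/I(g)$ has grade at least two. But $\Lambda/f\Lambda$ has grade one.
\end{proof}

\subsection{The gluing step}

A map $g\colon X_f\to F$ induces maps $g_i\colon Y\to\Sigma^{-i}\widehat F$ for $0\leq i<q$. As before, we read indices modulo $q$.

\begin{lemma}\label{lem:gluing}
Let $F$ be $E(2)$-finite. If $I(g_{i+1})\neq f\Lambda$, then $g_i$ induces the zero map on $H^2$.
\end{lemma}

\begin{proof}
Let $K\subseteq V=\bpi_0(L\tB)$ be the kernel of the map to $\bpi_i(L\widehat F)$ induced by $g_{i+1}\partial e$. It contains $I(g_{i+1})V$.

We claim that $K$ is closed. The groups $\bpi_*(\widehat F)$ are profinite, being the limits of the finite groups $\pi_*\widehat F/(p,v_1^a)$. The map from $\bpi_{qn}(\tB)=u^{-n}k\iw u$ to $\bpi_*(\widehat F)$ is continuous. By Lemma \ref{lem:finite}(2), $K\cap u^{-n}k\iw u$ is the preimage of a finite subgroup. So it is closed for all $n$, which proves the claim.

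By Lemma \ref{lem:onerelation}(3), $K$ has finite codimension. Thus $g$ kills $(\partial w)^{(i+1)}$ for all $w$ in a subspace of $W_2$ of finite codimension. For such $w$, formula \eqref{eq:glue} shows that $g(\varphi(w)^{(i)})$ lies in the image of $\bpi_i(LF)$. It also lies in the image of $\bpi_i(\widehat F)$, since $\varphi(w)\in\bpi_0(Y)$. By Lemma \ref{lem:finite}(3), it takes only finitely many values. As $\varphi$ has infinite rank, $g_i$ kills an infinite subspace $K'\subseteq\ker f=\bpi_0(LY)$.

Let $\kappa\colon\tE\to\Sigma^2\tB$ be the boundary map of the total fiber. It induces a bijection $M_f=\tE^0Y\to H^2(Y)$, and it is injective on $\bpi_0L$. Given $a\in H^2(\Sigma^{-i}F)$, we can therefore write $a\circ g_i=\kappa\circ r$, where $r\in M_f$. The map $r$ sends $x\in\ker f$ to $rx\in V=\bpi_0(L\tE)$. Hence $rK'=0$. By Lemma \ref{lem:onerelation}(2), $r$ is zero in $M_f$.
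\end{proof}

\subsection{Proof of the main theorem}

Call a map $g\colon X_f\to F$ \emph{essential} if every $g_i$ induces a non-zero map on $H^2$.

\begin{proposition}\label{prop:step}
Let $F''\to F\to F'$ be a cofiber sequence of $E(2)$-finite spectra, and suppose that $f$ does not occur in any $H^d(F'')$. If $g\colon X_f\to F$ is essential, then so is the composite $X_f\to F'$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:gluing}, $I(g_i)=f\Lambda$ for all $i$. By Lemma \ref{lem:torsion}, $g_i^*$ is non-zero on the torsion submodule $N$ of $H^2(\Sigma^{-i}F)$. Let $N_0$ be the kernel of $N\to H^2(\Sigma^{-i}F'')$.

If $g_i^*$ vanished on $N_0$, then the non-zero submodule $g_i^*N\subseteq M_f$ would be a quotient of the torsion module $N/N_0\subseteq H^2(\Sigma^{-i}F'')$. This is contrary to the hypothesis. So $g_i^*N_0\neq0$. By exactness, the elements of $N_0$ lift to $H^2(\Sigma^{-i}F')$.
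\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal S$ be a set of $2^{\aleph_0}$ pairwise inequivalent operators from Theorem \ref{thm:operators}, and let $X_f$ be as in Construction \ref{con:X}. For an $E(2)$-finite spectrum $F$, put
\[
\sigma(F)=\{f\in\mathcal S\mid f\text{ occurs in }H^d(F)\text{ for some }d\in\ZZ\}.
\]
This is countable by Lemma \ref{lem:occur}.

The modules $H^d(X_f)$ have finite filtrations whose quotients are of the form $u^aM_f$, and $M_f$ is a summand of $H^2(X_f)$. As in the proof of Lemma \ref{lem:occur}, this gives $\sigma(X_f)=\{f\}$. Together with Proposition \ref{prop:fp}, it proves (1).

For (2), suppose that $X_f\in\Thick(\mathcal G)$. Then $X_f$ is a retract of a spectrum $F_0$ which admits a sequence of maps
\[
F_0\to F_1\to\dots\to F_r=0
\]
whose fibers are shifts of members of $\mathcal G$. All the $F_j$ are $E(2)$-finite. The inclusion $X_f\to F_0$ is essential, since it is split injective. If $f$ belonged to no $\sigma(F)$ with $F\in\mathcal G$, then Proposition \ref{prop:step} would show inductively that $X_f\to F_r$ is essential. This is impossible, as $F_r=0$.
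\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
All objects of $\mathcal C$ are $E(2)$-finite. If $\mathcal G$ generates $\mathcal C$, then the countable sets $\sigma(F)$ with $F\in\mathcal G$ cover $\mathcal S$. This gives (2), and hence (1).

For a subset $A\subseteq\mathcal S\setminus\sigma(\BPn2)$, consider the thick subcategory generated by $\BPn2$ and the $X_s$ with $s\in A$. For $t\in\mathcal S\setminus\sigma(\BPn2)$, it contains $X_t$ exactly when $t\in A$. This gives (3).
\end{proof}

\begin{remark}
If $\widehat F$ is dualizable, then each $H^d(F)$ is finite over $k\iw u$, and so $\sigma(F)$ is empty. Thus Corollary \ref{cor:main}(2) remains true even if all $E(2)$-finite spectra with dualizable $K(2)$-localization are allowed as additional generators.
\end{remark}

\end{document}
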